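\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{{\bf M}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}

\begin{document}

\title{Relative Widths of Sobolev Balls on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Konovalov's problem of approximating the unit ball of $W_p^r$ in $L_p$ by its own $n$-dimensional sections. The order of approximation was known for $p=1,2,\infty$. We find it for all $1<p<\infty$ on the circle and on closed surfaces, apart from a logarithm at one value of $r$, and for all $2\le p<\infty$ in every dimension $s$. It is $n^{-\min(r,\sigma)/s}$, where $\sigma=p'+1$ for $p>2$ and $\sigma=2p'-1$ for $p<2$, except that $\sigma=\infty$ when $p'$ is an even integer. We also find the orders in $L_q$, $q>p$, when the approximants may lie in a fixed multiple of the ball, apart from one limiting case. Kashin's gain then disappears for $p\le2$ and may be partly lost for $p>2$.
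\end{abstract}

\maketitle

\section{Introduction and the main results}

This paper determines how well a Sobolev ball can be approximated from an $n$-dimensional subspace when the approximants have to stay in the ball.

For convex symmetric subsets $H,G$ of a normed space $Y$, the \emph{relative $n$-width} of Konovalov \cite{Ko1} is
$$
d_n(H,G,Y)=\inf_{\dim V\le n}\ \sup_{f\in H}\ \inf_{g\in V\cap G}\|f-g\|_Y .
$$
For $G=Y$ this is the Kolmogorov width $d_n(H,Y)$. We write $a\ll b$ for $a\le Cb$, where $C$ depends only on the manifold and on the fixed parameters, and $a\asymp b$ for $a\ll b\ll a$. Functions are real valued, $n\geq 2$, and $p'=p/(p-1)$.

Throughout, $\M$ is a smooth compact connected Riemannian manifold without boundary, $s=\dim\M$, and $L\geq0$ is its Laplace--Beltrami operator. For $r>0$ let $A=L^{r/2}$. On the circle we also allow $A$ to be the Weyl derivative of order $r$, so that $Af=f^{(r)}$ for integer $r$. For $1<p<\infty$ put
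$$
B^r_p=\{f\in W_p^r(\M):\ \|Af\|_p\le1\}.
$$
The following three theorems are proved in sections 2, 4 and 5.

\begin{thm}[Basic upper estimate]\label{basic}
Let $1<p<\infty$, $1\le q\le p$ and $r>0$. Then
$$
d_n(B^r_p,B^r_p,L_q)\ll n^{-\min(r,\,p'+1)/s}.
$$
If $p'$ is an even integer, then $d_n(B^r_p,B^r_p,L_q)\ll n^{-r/s}$.
\end{thm}

\begin{thm}[Improved upper estimate]\label{impr}
Let $s\le2$, $1<p<2$ and $1\le q\le p$. If $r\ne2p'-1$, then
$$
d_n(B^r_p,B^r_p,L_q)\ll n^{-\min(r,\,2p'-1)/s}.
$$
If $r=2p'-1$, the width is $\ll(n^{-1}\log n)^{r/s}$.
\end{thm}

\begin{thm}[Exactness]\label{low}
Let $1<p<\infty$, $1\le q\le p$, and write $d_n=d_n(B^r_p,B^r_p,L_q)$.
\begin{enumerate}
\item One always has $d_n\gg n^{-r/s}$.
\item If $p>2$, then $d_n\gg n^{-(p'+1)/s}$.
\item If $s\le2$, $p<2$ and $p'$ is not an even integer, then $d_n\gg n^{-(2p'-1)/s}$.
\end{enumerate}
\end{thm}

Together they give
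\begin{equation}\label{main}
d_n(B^r_p,B^r_p,L_q)\asymp n^{-\min(r,\sigma)/s},\qquad
\sigma=\begin{cases}\infty,&p'\in\{2,4,6,\dots\},\\ p'+1,&p>2,\\ 2p'-1,&\text{otherwise}.\end{cases}
\end{equation}
The first two lines hold in every dimension, and the third holds for $s\le2$ and $r\neq\sigma$. For example, on the circle with $r=10$ the orders for $p=4,\ 2,\ 3/2,\ 4/3$ are $n^{-7/3},\ n^{-10},\ n^{-5},\ n^{-10}$.

For $q\le p$ the saturation in (\ref{main}) disappears if the approximants may lie in a large multiple of the ball. For $q>p$ even this weaker constraint can cost a power of $n$. The next theorem is proved in sections 4 and 5.

\begin{thm}[Enlarged ball]\label{large}
Let $1<p<q<\infty$, $\alpha=r/s$, $\delta=1/p-1/q$ and $\alpha>\delta$. For every sufficiently large fixed $\gamma$,
$$
d_n(B^r_p,\gamma B^r_p,L_q)\asymp
\begin{cases}
n^{-(\alpha-\delta)},&p\le2,\\
n^{-\min\left(\alpha,\ \frac p2(\alpha-\delta)\right)},&p>2,\ \ \alpha\ne\frac p2(\alpha-\delta).
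\end{cases}
$$
The lower bounds hold for all $\gamma\ge1$.
\end{thm}

On the circle, Konovalov \cite{Ko1} discovered that the relative width has order $n^{-2}$ for $p=q=\infty$ and all integers $r\geq 2$. Babenko \cite{Ba} proved the same for $p=q=1$. For $p=2$ orthogonal projections show that there is no saturation. Further results for $p\in\{1,2,\infty\}$ are in \cite{Ti,Ko2,ST,Ma}. To our knowledge, the order for large $r$ was not known for any other $p$, even on the circle.

DeVore, Petrova, Siegel and Wojtaszczyk \cite{DPSW} study widths relative to an enlarged Besov ball. They leave open the range in which optimal Kolmogorov subspaces are obtained by probabilistic methods. Theorem \ref{large} treats this range for Sobolev balls. For comparison, if $q>\max(p,2)$ and $r>s/p$, the Kolmogorov width has order $n^{-\alpha+(1/p-1/2)_+}$; see \cite{Ka} and, for homogeneous manifolds, \cite{GP}.

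We do not determine the logarithm at $r=2p'-1$ or the limiting case of Theorem \ref{large}. The third line of (\ref{main}) remains open for $s\ge3$ and $r>p'+1$.

Our starting point is the method of Geller and Pesenson \cite{GP}. They use localized kernels to pass to band-limited functions, and discretize these by Plancherel--Polya inequalities and by the fact that, on a homogeneous manifold, products of band-limited functions are band-limited. For relative widths, duality leads from a band-limited function $W$ to its norming function $|W|^{p'-1}\operatorname{sgn}W$. For even $p'$ this is a product, and nothing is lost. For other $p'$ it is singular on the zero set of $W$, and this causes the saturation. When $p<2$, an error costs less away from the zero set than near it. In section 3 we move the error away by adding periodic splines.

Several other ingredients are classical. Adaptive dyadic partitions come from Birman and Solomyak \cite{BS}. Averaging over translates, and the use of non-consecutive frequencies to improve widths, go back to Ismagilov \cite{Is}. Random subspaces were introduced by Kashin \cite{Ka}. Lemma \ref{fin} is a variant of the trace argument which Cohen, Dahmen and DeVore \cite{CDD} used for instance optimality.

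\section{The basic upper estimate in arbitrary dimension}

From now on $u=p'$, and $\|f\|_{t,p}=\|(I+L)^{t/2}f\|_p$. The operators $A$ and $A^*$ annihilate constants. They map the mean zero part of $W_p^r$ isomorphically onto the mean zero part of $L_p$, for every $1<p<\infty$. We use the interpolation inequality
\begin{equation}\label{GN}
\|f\|_{t,u}\ll\|f\|_u^{1-t/\theta}\|f\|_{\theta,u}^{t/\theta},\qquad 0\le t\le\theta .
\end{equation}

Fix a smooth $\eta\ge0$ on $[0,\infty)$ which equals $1$ on $[0,1]$ and vanishes on $[4,\infty)$. Put $\eta_\lambda=\eta(L/\lambda^2)$ for $\lambda\ge1$. Let ${\bf E}_\omega$ be the span of the eigenfunctions of $L$ with eigenvalues at most $\omega$. By the localization theorem \cite[Theorem 2.1]{GP}, the kernel of $\eta_\lambda$ is $O(\lambda^s(1+\lambda\operatorname{dist}(x,y))^{-s-1})$. Hence
\begin{equation}\label{max}
|\eta_\lambda f|\ll\mathcal Mf,
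\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator. The same theorem gives the standard Jackson and Bernstein inequalities (compare \cite[section 2]{GP}):
\begin{align}
\|f-\eta_\lambda f\|_q&\ll\lambda^{-r+s(1/p-1/q)}\|f\|_{r,p},&& q\ge p,\ \ r>s(1/p-1/q),\label{J}\\
\|f\|_{t+a,p}&\ll\lambda^a\|f\|_{t,p},&& f\in{\bf E}_{4\lambda^2},\ \ t,a\ge0.\label{B}
\end{align}

Cover $\M$ by finitely many closed coordinate cubes $I_\nu$, each identified with $I=[0,1]^s$. Choose a measurable partition of $\M$ into sets $\Omega_\nu\subset I_\nu$. Functions $h_\nu$ on the cubes are \emph{glued} by forming $\sum_\nu 1_{\Omega_\nu}h_\nu$. Inside a cube we use coordinate derivatives and Lebesgue measure, which is comparable to the Riemannian measure.

For an integer $\lambda$ divide $I$ into $\lambda^s$ equal cells $Q$. The Sobolev inequality gives $|Q|\sup_Q|f|^u\ll\sum_{i\le s}\lambda^{-iu}\int_Q|\nabla^if|^u$. With (\ref{B}) this yields the Plancherel--Polya inequality
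\begin{equation}\label{PP}
\sum_Q|Q|\sup_Q|\nabla^jW|^u\ll\|W\|_{j,u}^u,\qquad W\in{\bf E}_{4\lambda^2}.
\end{equation}

We now pass to the dual problem. For a finite-dimensional space $U\subset L_p$ and $W\in L_u$ define
$$
\|W\|_U=\sup\{\langle W,h\rangle:\ h\in U,\ \|h\|_p\le1\},\qquad E_U(W)=\|W\|_u-\|W\|_U .
$$
Clearly
\begin{equation}\label{lip}
0\le E_U(W)\le\|W\|_u,\qquad E_U(W)\le E_U(T)+2\|W-T\|_u .
\end{equation}
Write $a\pw{\beta}=|a|^\beta\operatorname{sgn}a$ and $JW=W\pw{u-1}$.

\begin{lem}\label{dual}
If $1\in U$ and $\dim U=n$, then
$$
d_n(B^r_p,B^r_p,L_p)\ll\sup\{E_U(W):\ \|W\|_{r,u}\le1\}.
$$
\end{lem}

\begin{proof}
Let $U_0$ be the mean zero part of $U$, and let $V=\{g:Ag\in U_0\}$. Then $\dim V=n$. For $f\in B^r_p$ the separation theorem gives $w$ with $\|w\|_u\le1$ and
$$
\operatorname{dist}_p(f,V\cap B^r_p)=\langle f,w\rangle-\sup_{g\in V\cap B^r_p}\langle g,w\rangle .
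$$
Since $V\cap B^r_p$ contains the constants, $\int w=0$. Hence $w=A^*W$ with $\int W=0$ and $\|W\|_{r,u}\ll1$.

The supremum is the norm of the functional $W$ on $U_0$. A norm preserving extension to $U=U_0\oplus\mathbb R1$ is given by $W-c$ for some constant $c$. Testing it on $1$ shows that $|c|\ll\|W\|_u$. Also $\langle f,w\rangle=\langle Af,W-c\rangle\le\|W-c\|_u$. So the distance is at most $E_U(W-c)$.
\end{proof}

Put $G(a,b)=|a\pw{u/2}-b\pw{p/2}|^2$. For real $a,b$ and $e=Ja-b$ one has the well-known equivalences
\begin{equation}\label{G}
G(a,b)\asymp\frac{|a|^u}u+\frac{|b|^p}p-ab\asymp(|a|^{u-1}+|e|)^{p-2}e^2 .
\end{equation}
Indeed, the case $a=0$ is clear, and otherwise we may take $a=1$ by homogeneity. All three expressions then vanish only at $b=1$, exactly to second order, and grow like $|b|^p$. Note that $(u-1)(p-2)=2-u$.

\begin{lem}\label{gap}
Let $\Gamma_U(W)=\inf_{h\in U}\int_{\M}G(W,h)$. Then $\|W\|_u^{u-1}E_U(W)\asymp\Gamma_U(W)$.
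\end{lem}

\begin{proof}
We have $\sup_{h\in U}(\langle W,h\rangle-\|h\|_p^p/p)=\|W\|_U^u/u$. By (\ref{G}), $\Gamma_U(W)\asymp\|W\|_u^u-\|W\|_U^u$. Finally, $a^u-b^u\asymp a^{u-1}(a-b)$ for $0\le b\le a$.
\end{proof}

\begin{lem}\label{cell}
Fix $k$, and let $P_Q$ be the $L_2$-projection onto the polynomials of degree at most $k\lceil u\rceil$ on a cube $Q$. Let $T$ be a polynomial of degree at most $k$ whose oscillation on $Q$ is at most $\omega>0$. Then, pointwise on $Q$,
$$
|JT-P_QJT|\ll\frac{\omega^{u-1}}{(1+|T|/\omega)^2},\qquad
G(T,P_QJT)\ll\frac{\omega^{u}}{(1+|T|/\omega)^2}.
$$
If $u$ is an even integer, then $P_QJT=JT$.
\end{lem}

\begin{proof}
The projection is bounded in $L_\infty(Q)$. Let $b$ be a value of $T$ on $Q$, and let $C$ be a large constant. If $|b|\le C\omega$, then $JT$ and $P_QJT$ are $O(\omega^{u-1})$, and both estimates follow.

If $|b|>C\omega$, substitute $T$ into the Taylor polynomial of $J$ at $b$ of degree $l=\lceil u\rceil$. The error is $O(|b|^{u-2-l}\omega^{l+1})=O(\omega^{u-1}(\omega/b)^2)$. This gives the first estimate. The error is now smaller than $|JT|$, so (\ref{G}) gives
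$$
G(T,P_QJT)\ll|b|^{2-u}\omega^{2u-2}(\omega/b)^4\le\omega^u(\omega/b)^2 .
$$
For even $u$, $JT=T^{u-1}$ is a polynomial.
\end{proof}

\begin{lem}\label{pruf}
For smooth $g$ on $[0,1]$ and $\lambda\ge1$, with $0/0=0$,
$$
\int_0^1\frac{|g'|^{u+2}}{g'^2+\lambda^2g^2}\ll\frac1\lambda\int_0^1\left(|g'|^u+|g'|^{u-1}|g''|\right).
$$
\end{lem}

\begin{proof}
We use the Pr\"ufer angle. Put $\Psi=|g'|^u\arctan(\lambda g/g')$, with $\Psi=0$ where $g'=0$. Where $g'\ne0$, differentiation and the inequality $2\lambda|gg'|\le g'^2+\lambda^2g^2$ give
$$
\Psi'=\frac{\lambda|g'|^{u+2}}{g'^2+\lambda^2g^2}+O(|g'|^{u-1}|g''|).
$$
Thus the continuous function $\Psi$ is Lipschitz, and $\Psi'=0$ almost everywhere on $\{g'=0\}$. Integrate, and bound the boundary terms by $\max|g'|^u\le\int(|g'|^u+u|g'|^{u-1}|g''|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}]
It suffices to take $q=p$. Fix an integer $k\ge\max(r,2)$. For an integer $\lambda$, let $U$ consist of the glued functions which are polynomials of degree at most $k\lceil u\rceil$ on each cell of side $1/\lambda$. Then $1\in U$ and $\dim U\ll\lambda^s$. We show that
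\begin{equation}\label{goal}
E_U(W)\ll\lambda^{-r}\qquad\text{for }\|W\|_{r,u}\ll1,
\end{equation}
provided that $r\le u+1$ or $u$ is even. The theorem then follows from Lemma \ref{dual}, the monotonicity of widths in $n$, and the inequality $\|W\|_{u+1,u}\ll\|W\|_{r,u}$ for $r>u+1$.

By (\ref{J}) and (\ref{lip}) we may assume that $W\in{\bf E}_{4\lambda^2}$. On each cell $Q$ take the Taylor polynomial of $W$ of degree $k$ at the center $x_Q$, and glue these to a function $T$. By (\ref{PP}) and (\ref{B}),
$$
\|W-T\|_u\ll\lambda^{-k-1}\|W\|_{k+1,u}\ll\lambda^{-r}.
$$
If $\|T\|_u\le\|W\|_u/2$, then $\|W\|_u\ll\lambda^{-r}$ and (\ref{goal}) is trivial. Otherwise, by (\ref{lip}) and Lemma \ref{gap}, it is enough to prove $\Gamma_U(T)\ll\lambda^{-r}\|W\|_u^{u-1}$. For even $u$ we have $\Gamma_U(T)=0$.

Let $r\le u+1$ and put $\beta_Q=\sum_{j=2}^k\lambda^{-j}\sup_Q|\nabla^jW|$. Apply Lemma \ref{cell} with $\omega=C(|\nabla W(x_Q)|/\lambda+\beta_Q)$. Cells with $\omega=0$ contribute nothing. Fix a small $c>0$. A cell with $\beta_Q\ge c|\nabla W(x_Q)|/\lambda$ contributes $O(|Q|\beta_Q^u)$ to $\int G(T,P_QJT)$. On any other cell we have $\omega\asymp|\nabla W(x)|/\lambda$ and $|T-W|\ll\omega$, so its contribution is
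$$
\ll\lambda^{-u}\int_Q\frac{|\nabla W|^{u+2}}{|\nabla W|^2+\lambda^2W^2}
\ll\lambda^{-u}\sum_{i=1}^s\int_Q\frac{|\partial_iW|^{u+2}}{|\partial_iW|^2+\lambda^2W^2}.
$$
Sum the contributions of the first kind by (\ref{PP}) and (\ref{B}). Sum those of the second kind by Lemma \ref{pruf} on coordinate lines and H\"older's inequality. We obtain
$$
\Gamma_U(T)\ll\lambda^{-2u}\|W\|_{2,u}^u+\lambda^{-u-1}\|W\|_{1,u}^{u-1}\|W\|_{2,u}.
$$
By (\ref{B}) the first term is dominated by the second. By (\ref{GN}) and (\ref{B}) the second is
$$
\ll\lambda^{-u-1}\|W\|_u^{u-1}\|W\|_{u+1,u}\ll\lambda^{-r}\|W\|_u^{u-1}.\qedhere
$$
\end{proof}

\section{Periodic splines on the interval and the square}

In this section $s\le2$ and $u>2$. Put $\kappa=2u-1$ and $k=\lceil\kappa\rceil-1$, so that $3\le k<\kappa\le2k$. Fix $v\in(2,u)$. Call a function $W\in W_v^k(I)$ \emph{regular} if
$$
\|W\|_{L_v(I)}=1,\qquad\sum_{j=2}^k\|\nabla^jW\|_{L_v(I)}\le\varepsilon_0 .
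$$
By the Poincar\'e inequality, such a function is within $O(\varepsilon_0)$ of an affine function in $W_v^k(I)\subset C^{k-1}(I)$. Fix $\varepsilon_0$ small. Then $\|W\|_{C^{k-1}}\ll1$, and for a fixed $c>0$,
\begin{equation}\label{alt}
\text{either }|W|\ge c\text{ on }I,\quad\text{or }|\partial_iW|\ge c\text{ on }I\text{ for some }i.
\end{equation}

\begin{lem}\label{local}
For every $d\ge1$ there is a space $Y_d\subset L_\infty(I)$ with $\dim Y_d\ll d^s$ such that every regular $W$ satisfies
$$
\inf_{h\in Y_d}\int_IG(W,h)\ll d^{-\kappa}.
$$
\end{lem}

\begin{proof}
We may assume that $d$ is a large power of $2$. On each cell of side $1/d$, let $T$ be the Taylor polynomial of $W$ of degree $k-1$ at the center. Since $v>s$, the Bramble--Hilbert lemma gives
$$
\|W-T\|_v\ll d^{-k},\qquad\|W-T\|_\infty\ll d^{-k+s/v}\le d^{-2}.
$$
Also $|T|+|\nabla T|\ll1$ on each cell. Therefore $\|W\pw{u/2}-T\pw{u/2}\|_2^2\ll d^{-2k}\le d^{-\kappa}$, and it suffices to bound $\int G(T,h)$.

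Let $S_N$ be the space of piecewise polynomials of degree at most $k\lceil u\rceil$ on the cells of side $1/N$. Let $P_N$ be the $L_2$-projection onto it. Let $R_*$ be the least power of $2$ with $R_*\ge d^{(u-2)/(u+1)}$. We use the scales $N=dR$ for $R=1,2,4,\dots,R_*$. They satisfy $N\le d^2$, so Lemma \ref{cell} with $\omega=C/N$ gives
$$
|JT-P_NJT|\ll N^{1-u}(1+N|W|)^{-2}.
$$
By (\ref{alt}), $\int_I(1+N|W|)^{-2}\ll1/N$. Hence
\begin{equation}\label{lev}
\|JT-P_NJT\|_2^2\ll N^{-\kappa},\qquad\|JT-P_NJT\|_p^p\ll N^{-u-1}.
\end{equation}

For $R<R_*$ put $\Delta_R=P_{2N}JT-P_NJT$. Let $\rho=\rho_R$ be the largest power of $2$ not exceeding $R^{-s-1/u}$. Then
\begin{equation}\label{rho}
N\rho\gg dR^{-1-1/u}\ge d^{2/u},
\end{equation}
so $\rho$ is much larger than $1/N\ge d^{-2}$. Let $Y_{R,i}$ consist of the functions in $S_{2N}$ which are $\rho$-periodic in $x_i$. Its dimension is $O(\rho N^s)=O(d^sR^{-1/u})$. Thus
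$$
Y_d=S_d+\sum_{R<R_*}\sum_{i\le s}Y_{R,i}
$$
has dimension $O(d^s)$. It does not depend on $W$.

Take $i$ from (\ref{alt}), with $i=1$ in the first alternative. If $s=2$, cut $I$ along the grid of $S_{2N}$ into strips of width $1/(2N)$ parallel to the $x_i$-axis. If $s=1$, the only strip is $I$. Fix a small $c'>0$. By (\ref{alt}) and (\ref{rho}), any two points of one strip at which $|W|\le c'\rho$ have $x_i$-coordinates differing by at most $\rho/2$. So each strip contains a window of length $\rho$, made of consecutive cells, outside which $|W|>c'\rho$. There we also have $|T|\gg\rho$.

In each strip, extend the restriction of $\Delta_R$ to the window periodically. This defines $y_R\in Y_{R,i}$ with $\|y_R\|_2^2\le\rho^{-1}\|\Delta_R\|_2^2$. Since $\Delta_R-y_R$ vanishes in the windows, (\ref{lev}) gives
\begin{equation}\label{mov}
\int_I|T|^{2-u}(\Delta_R-y_R)^2\ll\rho^{1-u}N^{-\kappa}
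\ll d^{-\kappa}R^{(2+1/u)(u-1)-\kappa}=d^{-\kappa}R^{-1/u}.
\end{equation}

Put $h=P_dJT+\sum_Ry_R\in Y_d$. Then $JT-h=e_1+e_2$, where $e_1=\sum_R(\Delta_R-y_R)$ and $e_2=JT-P_{dR_*}JT$. The last expression in (\ref{G}) is an increasing and doubling function of $|e|$. As $p<2$, it is at most $\min(|a|^{2-u}e^2,|e|^p)$. Consequently
$$
\int_IG(T,h)\ll\int_I|T|^{2-u}e_1^2+\int_I|e_2|^p .
$$
The first integral is $O(d^{-\kappa})$ by (\ref{mov}) and Minkowski's inequality. The second is $O((dR_*)^{-u-1})=O(d^{-\kappa})$ by (\ref{lev}).
\end{proof}

\section{The improved upper estimates}

\begin{lem}\label{glob}
Keep the assumptions and notation of section 3. Let $k\le\theta\le2u$, $\tau=\min(\theta,\kappa)$ and $\lambda\ge2$. There is a space $U\ni1$ such that
$$
E_U(W)\ll\lambda^{-\tau}\|W\|_{\theta,u}\qquad\text{for all }W\in W_u^\theta(\M).
$$
Its dimension is $O(\lambda^s)$ if $\theta\ne\kappa$, and $O(\lambda^s\log\lambda)$ if $\theta=\kappa$.
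\end{lem}

\begin{proof}
Put $d(\ell)=(\lambda^\tau\ell^\theta)^{1/\kappa}$. We consider only the dyadic cubes $Q\subset I$ whose side $\ell$ satisfies $d(\ell)\ge1$. On each of them place a rescaled copy of $Y_{d(\ell)}$, extended by zero. Let $U$ be obtained by adding these spaces, gluing over the coordinate cubes, and adjoining the constants. Then
$$
\dim U\ll\lambda^{s\tau/\kappa}\sum_{\lambda^{-\tau/\theta}\le\ell\le1}\ell^{s(\theta/\kappa-1)},
$$
where $\ell$ runs over powers of $2$. This gives the stated dimensions.

Work in one coordinate cube. Put
$$
a_j(Q)=\ell^j\Big(\frac1{|Q|}\int_Q|\nabla^jW|^v\Big)^{1/v},\qquad
m_j=\big(\mathcal M(1_I|\nabla^jW|^v)\big)^{1/v}.
$$
Then $a_j(Q)\ll\ell^jm_j$ on $Q$. Since $v<u$, we have $\|m_j\|_u\ll\|W\|_{j,u}$. Call $Q$ \emph{good} if $\sum_{j=2}^ka_j(Q)\le\varepsilon_0a_0(Q)$. The maximal good cubes, together with the smallest cubes not contained in a good one, partition $I$.

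On a maximal good cube, either $W=0$ or the rescaled function $W/a_0(Q)$ is regular. Lemma \ref{local} then provides $h$ on $Q$ with
$$
\int_QG(W,h)\ll|Q|\,a_0(Q)^u\lambda^{-\tau}\ell^{-\theta}.
$$
If $Q=I$, this is $O(\lambda^{-\tau}\|W\|_u^u)$. Otherwise the parent of $Q$ is not good, so $a_0(Q)\ll\ell^j\inf_Qm_j$ for some $2\le j\le k$. Since $\theta/j\le u$, we get
\begin{equation}\label{cube}
\int_QG(W,h)\ll\lambda^{-\tau}\sum_{j=2}^k\int_Qm_0^{u-\theta/j}m_j^{\theta/j}.
\end{equation}

On the remaining cubes take $h=0$, so that $G(W,h)=|W|^u$. These cubes are not good, and the Sobolev inequality gives $\sup_Q|W|\ll a_0(Q)+a_k(Q)\ll a_j(Q)$ for some $2\le j\le k$. Also $|W|\ll m_0$ and $\ell^\theta\ll\lambda^{-\tau}$. Thus (\ref{cube}) holds for them too.

Sum over all cubes and apply H\"older's inequality and (\ref{GN}):
$$
\Gamma_U(W)\ll\lambda^{-\tau}\sum_{j=2}^k\|W\|_u^{u-\theta/j}\|W\|_{j,u}^{\theta/j}
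\ll\lambda^{-\tau}\|W\|_u^{u-1}\|W\|_{\theta,u}.
$$
Lemma \ref{gap} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{impr}]
Take $q=p$ and let $\|W\|_{r,u}\le1$. If $r\ge\kappa$, Lemma \ref{glob} with $\theta=\min(r,2u)$ gives $E_U(W)\ll\lambda^{-\kappa}$. If $r<\kappa$, choose $\max(r,k)<\theta<\kappa$. Then (\ref{lip}), (\ref{J}) and (\ref{B}) give
$$
E_U(W)\ll\|W-\eta_\lambda W\|_u+\lambda^{-\theta}\|\eta_\lambda W\|_{\theta,u}\ll\lambda^{-r}.
$$
Now apply Lemma \ref{dual}, with $\lambda^s\asymp n$ if $r\ne\kappa$, and with $\lambda^s\asymp n/\log n$ if $r=\kappa$.
\end{proof}

For the enlarged ball we need the following estimate of Pajor and Tomczak-Jaegermann \cite{PT}, in its dual form. If $X=(\mathbb R^N,\|\cdot\|)$, $b_2^N$ is the Euclidean unit ball and $\xi$ is a standard Gaussian vector, then
\begin{equation}\label{PT}
d_m(b_2^N,X)\le Cm^{-1/2}\,\mathbb E\|\xi\|
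\end{equation}
with an absolute constant $C$.

\begin{proof}[Proof of the upper bounds in Theorem \ref{large}]
Let $f\in B^r_p$ and $F=Af$. If $p\le2$, take $g=\eta_\lambda f$ with $\lambda^s\asymp n$. The assertion follows from (\ref{max}), (\ref{J}) and Weyl's law.

Let $p>2$. Put $N_j=2^{js}$ and $\phi_j=\eta_{2^j}-\eta_{2^{j-1}}$. The range of $\phi_j$ lies in the span $H_j$ of the eigenfunctions with eigenvalues in $[4^{j-1},4^{j+1}]$. By the kernel bound, the squares of an orthonormal basis of $H_j$ sum to $O(N_j)$ at every point. Hence a standard Gaussian element of $H_j$ has expected $L_q$-norm $O(N_j^{1/2})$. By (\ref{PT}), for any $n_j\ge1$ there is $U_j\subset H_j$ with $\dim U_j\le n_j$ and
\begin{equation}\label{Kas}
\operatorname{dist}_q(z,U_j)\ll(N_j/n_j)^{1/2}\|z\|_2,\qquad z\in H_j .
\end{equation}

Let $\alpha_0=\delta/(1-2/p)$. The inequality $\alpha>\alpha_0$ is equivalent to $\alpha<\frac p2(\alpha-\delta)$, and $\alpha\ne\alpha_0$ by assumption. Let $j_0,j_1$ be minimal with $N_{j_0}\ge n$ and $N_{j_1}\ge n^{p/2}$. Put $j_*=j_0$ if $\alpha>\alpha_0$, and $j_*=j_1$ otherwise. For $j_0<j\le j_1$ and a small fixed $\varepsilon>0$ set
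$$
t_j=2^{-\varepsilon|j-j_*|},\qquad n_j=\lceil nt_j\rceil,\qquad
b_j=\Big(\frac{N_j}{nt_j^3}\Big)^{1/(p-2)},\qquad F_j=F1_{\{|F|>b_j\}}.
$$
The thresholds $b_j\ge1$ increase with $j$. We have $\|F_j\|_2\le b_j^{1-p/2}$ and $\|F-F_j\|_q\le b_j^{1-p/q}$. By (\ref{Kas}) there is $y_j\in U_j$ with $\|y_j-\phi_jF_j\|_q\ll t_j$. The function
$$
g=\eta_{2^{j_0}}f+\sum_{j_0<j\le j_1}A^{-1}y_j
$$
lies in a space of dimension $O(n)$ which does not depend on $f$.

We check the constraint. For $w\in L_u$,
$$
\sum_j\langle\phi_jF_j,w\rangle=\int_{\M}F(x)\sum_{j:\ b_j<|F(x)|}\phi_jw(x)\,dx .
$$
The inner sum telescopes, and so it is $O(\mathcal Mw(x))$ by (\ref{max}). Thus $\|\sum_j\phi_jF_j\|_p\ll1$. Since $\sum_jt_j\ll1$ and $q>p$, it follows that $\|Ag\|_p\ll1$.

Finally, (\ref{J}) gives $\|A^{-1}z\|_q\ll N_j^{-\alpha}\|z\|_q$ for $z\in H_j$. Therefore
$$
\|f-g\|_q\ll\sum_{j_0<j\le j_1}N_j^{-\alpha}\Big(\frac{N_j}{nt_j^3}\Big)^{\alpha_0}+N_{j_1}^{-\alpha+\delta}.
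$$
For small $\varepsilon$ the terms of the sum decrease geometrically away from $j_*$. The right side is $O(n^{-\alpha})$ if $\alpha>\alpha_0$, and $O(n^{-p(\alpha-\delta)/2})$ if $\alpha<\alpha_0$.
\end{proof}

\section{Lower bounds}

Let $b_p^N$ be the unit ball of $\ell_p^N$, with norm $|\cdot|_p$. We keep the notation $\alpha=r/s$ and $\delta=1/p-1/q$, and now allow $\delta\le0$. The first lemma is a constrained form of the reduction in \cite[section 5]{GP}.

\begin{lem}\label{disc}
Let $1\le q<\infty$, $\alpha>\delta$, and $N=\lambda^s$ with $\lambda$ an integer. Then
$$
d_n(B^r_p,\gamma B^r_p,L_q)\gg N^{-\alpha+\delta}\,d_n(b_p^N,C\gamma b_p^N,\ell_q^N).
$$
\end{lem}

\begin{proof}
Fix an integer $m>r$. Take $\psi\in C_c^\infty((0,1)^s)$ with $\int\psi^2=1$ and with vanishing moments of orders less than $m$. In one coordinate cube let $\psi_i(x)=\psi(\lambda x-i)$, $i\in\{0,\dots,\lambda-1\}^s$. Put $Sc=\sum_ic_i\psi_i$ and $(Pg)_i=N\int_Ig\psi_i$. Then $PS$ is the identity, $P$ annihilates constants, and $|Pg|_q\ll N^{1/q}\|g\|_q$. Moreover
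$$
\|Sc\|_{t,p}\ll\lambda^tN^{-1/p}|c|_p,\qquad|Pg|_p\ll\lambda^{-t}N^{1/p}\|g\|_{t,p}.
$$
For $t=0$ and $t=m$ these follow from the disjointness of the supports and the vanishing moments. For $t=r$ they follow by interpolation. Now approximate a small fixed multiple of $N^{-\alpha+1/p}Sc$, for $c\in b_p^N$, and apply $P$ to the approximant.
\end{proof}

\begin{lem}\label{fin}
If $2\gamma(n/N)^{1/2}N^{(1/2-1/p)_+}<1$, then $d_n(b_p^N,\gamma b_p^N,\ell_q^N)\ge1/2$.
\end{lem}

\begin{proof}
Let $\dim V\le n$, and let $P_V$ be the orthogonal projection onto $V$. Taking its trace, we find a coordinate vector $e_i$ with $|P_Ve_i|_2^2\le n/N$. For $y\in V\cap\gamma b_p^N$ we get $|y_i|\le|P_Ve_i|_2|y|_2<1/2$. Hence $|e_i-y|_q>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}(1) and of the lower bounds in Theorem \ref{large}]
We use the identity $d_n(b_\infty^N,\ell_1^N)=N-n$; see \cite[p.~410]{LGM}. It gives $d_n(b_p^N,\ell_q^N)\ge N^{-\delta}/2$ for $N\ge2n$. Lemma \ref{disc} with $N\asymp n$ then yields the lower bound $n^{-\alpha}$ for every $\gamma$.

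Next combine Lemmas \ref{disc} and \ref{fin}. Take $N$ comparable to a large multiple of $n$ if $p\le2$, and of $n^{p/2}$ if $p>2$. This gives the lower bounds $n^{-(\alpha-\delta)}$ and $n^{-p(\alpha-\delta)/2}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}(2),(3)]
In both cases $u$ is not an even integer. Rescale a chart so that it contains $D=[-3,10]^s$. Choose a smooth radial function $w$ on $\mathbb R^s$, supported in $|x|\le2$, such that $1+w(x)=|x|-1$ near the unit sphere and $1+w$ has no other zeros. Choose a smooth $\zeta\ge0$ on $\M$, not identically zero and supported outside $D$. For $a\in[0,2\pi]^s$ put
$$
W_a=1+w(\cdot-a)+t_a\zeta,
$$
where $t_a$ is determined by $\int_{\M}JW_a=0$. The numbers $t_a$ are bounded. Hence $\|W_a\|_u\asymp1$ and $\|A^*W_a\|_\infty\ll1$.

Let $\dim V\le n$, and put $U=A(V\cap W_p^r)$. There is $f_a\in B^r_p$ with $Af_a=JW_a/\|W_a\|_u^{u-1}$. For $g\in V\cap B^r_p$, Lemma \ref{gap} gives
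\begin{equation}\label{red}
\|f_a-g\|_q\gg\langle f_a-g,A^*W_a\rangle\ge E_U(W_a)\gg\Gamma_U(W_a).
\end{equation}
We must find $a$ for which $\Gamma_U(W_a)$ is large.

Let $H=J(1+w)-1$. Up to a function in $C_c^\infty$, it equals $\chi(|x|-1)(|x|-1)\pw{u-1}$, where $\chi$ is a cutoff at $0$. As $\tau\to+\infty$, the Fourier transform of $\chi(t)t\pw{u-1}$ equals $-2i\,\Gamma(u)\sin(\pi u/2)\tau^{-u}$, up to a rapidly decreasing term. Passing to polar coordinates and using the asymptotic expansion of Bessel functions, we obtain
$$
\widehat H(\xi)=c_1\sin(\pi u/2)\,|\xi|^{-u-(s-1)/2}\big(\cos(|\xi|+c_2)+o(1)\big),\qquad|\xi|\to\infty,
$$
with constants $c_1\ne0$ and $c_2\in\mathbb R$. Here $\sin(\pi u/2)\ne0$.

For $\xi$ in a narrow cone around the positive first axis, $|\xi+e_1|-|\xi|\in[0.9,1]$. So the cosine cannot be small at both $\xi$ and $\xi+e_1$. Thus, for large $n$ and $\lambda=n^{1/s}$, there is a set $\Lambda\subset\mathbb Z^s$ of $2n+2$ points on which $|\widehat H|^2\gg\lambda^{1-2u-s}$.

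For $h\in U$ put $e=(JW_a-h)1_D$. The vector $(\widehat e(\xi))_{\xi\in\Lambda}$ differs from $z_a=(\widehat H(\xi)\exp(-i\xi\cdot a))_{\xi\in\Lambda}$ by an element of a fixed complex subspace of dimension at most $n+1$. For uniformly distributed $a$ the coordinates of $z_a$ are orthogonal. So the mean square distance from $z_a$ to this subspace is at least $(n+1)\min_\Lambda|\widehat H|^2$. We may therefore fix $a$ such that
\begin{equation}\label{four}
\sum_{\xi\in\Lambda}|\widehat e(\xi)|^2\gg\lambda^{1-2u}\qquad\text{for all }h\in U.
\end{equation}
Let $\mathcal G=\int_DG(W_a,h)$.

Suppose that $p>2$. By (\ref{G}), $\mathcal G\gg\int_D(|W_a|^{2-u}e^2+|e|^p)$. The subset of $D$ where $|W_a|<1/\lambda$ has measure $O(1/\lambda)$. Use H\"older's inequality on this subset and the weight on its complement. With (\ref{four}) and Bessel's inequality this gives
$$
\lambda^{1-2u}\ll\|e\|_2^2\ll\lambda^{2-u}\mathcal G+\lambda^{-1+2/p}\mathcal G^{2/p}.
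$$
Whichever term is larger, it follows that $\mathcal G\gg\lambda^{-u-1}$, since $p(u-1)=u$. By (\ref{red}) this proves (2).

Suppose that $p<2$ and $s\le2$. Let $e'=e1_{\{|e|\le1\}}$ and $e''=e-e'$. Since $W_a$ is bounded, (\ref{G}) gives $\mathcal G\gg\|e'\|_2^2+\|e''\|_1$. Use Bessel's inequality for $e'$ and the trivial bound for $\widehat{e''}$. Then (\ref{four}) yields
$$
\lambda^{1-2u}\ll\mathcal G+\lambda^s\mathcal G^2 .
$$
As $s<2u-1$, this forces $\mathcal G\gg\lambda^{1-2u}$. By (\ref{red}) this proves (3).
\end{proof}

\end{document}
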